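\documentclass{amsart}
\usepackage{amssymb,amsthm,thmtools,thm-restate,tikz-cd,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Az}{\operatorname{Az}}
\newcommand{\ind}{\operatorname{ind}}
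\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title{Quantum Cellular Automata:\\ Delooping by Normal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Yang proved that the spaces $\bQ(\ZZ^n)$ of quantum cellular automata (QCA) form an $\Omega$-spectrum. We give a short proof of their theorem, in the form $\bQ(X)\simeq\Omega\bQ(X\times\ZZ)$. It applies to every metric space $X$, and it treats QCA over a commutative ring and unitary QCA at once. Earlier proofs enlarge the category of spin systems by a class of tensor factors. Ours stays inside the stable QCA group, and uses two normal subgroups and a swap. We also recover the identification of $\pi_0\bQ(\ZZ^n)$ with QCA modulo circuits, and of $\bQ(\ZZ)$ with the K-theory of Azumaya algebras.
\end{abstract}

\maketitle

\renewcommand\contentsname{Table of Contents}
\tableofcontents

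\section{Introduction}

\subsection{Quantum Cellular Automata}
Attach a matrix algebra to each site of a lattice and form the tensor product. A \emph{quantum cellular automaton} (QCA) is an automorphism of this algebra that moves operators only a bounded distance. Allowing extra tensor factors gives a stable group $\cQ(\ZZ^n)$ of QCA. One wishes to classify its elements modulo the subgroup $\cC(\ZZ^n)$ of finite-depth circuits.

The \emph{QCA conjecture}, an analog of Kitaev's conjecture on invertible phases, predicts that the groups $\cQ(\ZZ^n)/\cC(\ZZ^n)$ are the groups of components of the spaces in an $\Omega$-spectrum. Ji and Yang \cite{JY26} proved it, together with a version over any commutative ring. The purpose of this paper is to give a simpler proof.

\subsection{Algebraic K-Theory}
Spin systems on a metric space $Y$ form a symmetric monoidal groupoid $\bC(Y)$, and the QCA space of \cite{JY26} is $\bQ(Y)=\Omega K(\bC(Y))$. The identity component of $K(\bC(Y))$ has the homology of the group $\cQ(Y)$, so the delooping problem can be posed in terms of groups.

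Take $Y=X\times\ZZ$. The QCA that act trivially far to the left form a normal subgroup $G_+$ of $\cQ(Y)$. Those that act trivially far to the right form another, $G_-$. Both are acyclic, by an Eilenberg swindle, and their intersection computes $\bQ(X)$. Now consider the extension
\[
1\longrightarrow G_+\cap G_-\longrightarrow G_+\longrightarrow G_+G_-/G_-\longrightarrow 1 .
\]
Its middle term is acyclic, and its quotient has the homology of $G_+G_-$. Swapping a spin system with a second copy of itself shows two things: $G_+G_-$ is the commutator subgroup of $\cQ(Y)$, and the extension acts trivially on the homology of its kernel. The extension therefore turns into the path fibration of the universal cover of $K(\bC(Y))$, which is the delooping theorem.

\subsection{Related Work}
The proof in \cite{JY26} adapts that of Pedersen and Weibel \cite{PW85}. It enlarges $\bC(X)$ by \emph{admissible tensor factors}, an algebraic form of Haah's invertible subalgebras \cite{Haa23}, and proves splitting and locality results for them. It then compares Thomason's double mapping cylinder \cite{Tho82} with the enlarged category on $X\times\ZZ$ by Quillen's Theorem~A. Ludewig \cite{Lud26} simplified the argument in the unitary case by showing that QCA form a coarse homology theory. His Mayer--Vietoris theorem rests on the larger category of \emph{Azumaya nets} and on structure results for their tensor factors. Jones, Sopenko and Thorngren \cite{JST26} use invertible algebras in a similar way for infinite-dimensional sites. A different model of the spectrum, built from blends, is proposed in \cite{CGT25}.

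These enlargements are needed to describe the cut that a general QCA makes along a hyperplane. Our observation is that the delooping theorem only concerns the universal cover of $K(\bC(X\times\ZZ))$. It thus only involves products of commutators, and these already factor into a left part and a right part. No tensor factor has to be extracted, and no enlarged category or mapping cylinder appears in the proof.

The individual tools are known. Delooping through an extension with acyclic middle term is Wagoner's method for the K-theory of rings \cite{Wag72}; see also Mather \cite{Mat71} for acyclicity by infinite repetition. The swindle is the one in \cite{PW85,JY26}. The swap trick goes back to \cite{ANW11}, and it is used to show that QCA commute modulo circuits in \cite{FHH22,JY26}. Proposition~\ref{prop:model} is a variant of Quillen's telescope argument \cite{Gra76} and of \cite[Theorem~B]{JY26}. Groups of QCA localized near regions are also the input to the crossed cubes of Kapustin and Xu \cite{KX26}, who build a different homotopy type from them. The idea of passing through a Mayer--Vietoris statement for big families is taken from \cite{BE20,Lud26}.

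\subsection{Main Results and Outline}
Section~\ref{sec:group} attaches a normal subgroup of $\cQ(Y)$ to each \emph{big family} $\cU$ of regions, such as the regions lying near a half-space, and proves the swap lemma. Section~\ref{sec:space} expresses the corresponding space $\bQ(\cU)$ in terms of this subgroup. In Section~\ref{sec:deloop} we show that these spaces satisfy Mayer--Vietoris as they stand.

\begin{restatable}{introthm}{MV}\label{thm:mv}
If big families $\cU$ and $\cV$ cover a metric space $Y$, then the following square is homotopy cartesian:
\[
\begin{tikzcd}[ampersand replacement=\&]
\bQ(\cU\cap\cV)\arrow[r]\arrow[d] \& \bQ(\cV)\arrow[d]\\
\bQ(\cU)\arrow[r] \& \bQ(Y).
\end{tikzcd}
\]
\end{restatable}

Two half-spaces then give the main theorem of \cite{JY26} (Theorem~E there), including its versions for general $X$ and for unitary QCA. We need no hypothesis of bounded geometry.

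\begin{restatable}{introthm}{deloop}\label{thm:deloop}
Let $X$ be any metric space. Over any commutative ring, and also in the unitary case, there is an equivalence of infinite loop spaces
\[
\bQ(X)\simeq\Omega\bQ(X\times\ZZ).
\]
In particular, $\bQ(\ZZ^{n-1})\simeq\Omega\bQ(\ZZ^n)$ for all $n\geq1$.
\end{restatable}

The proof of Theorem~\ref{thm:deloop} ends in Section~\ref{sec:deloop}. Beyond elementary homotopy theory, it uses the group completion theorem and three textbook properties of Bousfield--Kan completion, all stated in Section~\ref{sec:space}. Remark~\ref{rmk:zeeman} shows how to replace the latter by the Serre spectral sequence.

Sections~\ref{sec:conj} and~\ref{sec:line} rederive the two consequences that accompany the theorem in \cite{JY26}. No result of \cite{JY26} is assumed anywhere.

\begin{restatable}{introcor}{conj}\label{cor:conj}
For $n\geq1$ we have $\pi_0\bQ(\ZZ^n)\cong\cQ(\ZZ^n)/\cC(\ZZ^n)$. In the unitary case this also holds for $n=0$, and so the QCA conjecture is true.
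\end{restatable}

\begin{restatable}{introcor}{azu}\label{cor:az}
Over a commutative ring $R$, there is an equivalence of infinite loop spaces $\bQ(\ZZ)\simeq K(\Az(R))$, where $\Az(R)$ is the groupoid of Azumaya $R$-algebras under tensor product.
\end{restatable}

\noindent\textbf{Conventions and Notations.}
We fix a nonzero commutative unital ring $R$; for the zero ring every space in question is contractible. The \emph{unitary case} means that $R=\CC$ and that all algebra isomorphisms must preserve adjoints. Sections~\ref{sec:group}--\ref{sec:conj} apply to both cases with the same notation. Products of metric spaces carry the maximum metric. We write $D_\ell(y)$ for the closed ball of radius $\ell$ about $y$, and $S^\ell=\bigcup_{y\in S}D_\ell(y)$. Groups are discrete and homology is integral.

\section{The QCA Group and Its Normal Subgroups}\label{sec:group}

\subsection{Spin Systems}
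We recall the definitions of \cite{JY26}. Let $Y$ be a metric space.

\begin{defn}
A \emph{spin system} is a function $q\colon Y\to\{1,2,\dots\}$ such that $\{q>1\}$ meets each bounded set in a finite set. For $S\subseteq Y$ put
\[
\cA(S,q)=\bigotimes_{y\in S}\Mat_{q(y)}(R),
\]
the union of the finite tensor products over $R$. An algebra isomorphism $\alpha\colon\cA(Y,q)\to\cA(Y,r)$ has \emph{spread at most $\ell$} if $\alpha(\cA(\{y\},q))\subseteq\cA(D_\ell(y),r)$ for all $y$. The category $\bC(Y)$ has spin systems as objects and isomorphisms of finite spread as morphisms.
\end{defn}

A matrix over any ring that commutes with all matrix units is a scalar matrix. Hence
\begin{equation}\label{eq:cent}
\text{the centralizer of $\cA(Y\setminus S,q)$ in $\cA(Y,q)$ is $\cA(S,q)$.}
\end{equation}
If $\alpha$ has spread at most $\ell$, then so does $\alpha^{-1}$. Indeed, $\cA(\{y\},r)$ commutes with $\alpha(\cA(\{z\},q))$ for all $z\notin D_\ell(y)$, and \eqref{eq:cent} applies. Thus $\bC(Y)$ is a groupoid.

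The sitewise Kronecker product identifies $\cA(Y,q)\otimes\cA(Y,r)$ with $\cA(Y,qr)$. This makes $\bC(Y)$ symmetric monoidal, strictly associative and strictly unital. Let $\cQ(Y,q)$ be the automorphism group of $q$. For $q\mid r$, \emph{stabilization} $g\mapsto g\otimes\id_{r/q}$ embeds $\cQ(Y,q)$ in $\cQ(Y,r)$ without increasing spread. The \emph{total QCA group} is the directed union
\[
\cQ(Y)=\bigcup_q\cQ(Y,q).
\]

\subsection{Supports}
An element $g\in\cQ(Y,q)$ is \emph{supported in $S$} if it fixes $\cA(Y\setminus S,q)$ pointwise. This condition is invariant under stabilization. By \eqref{eq:cent}, such a $g$ restricts to an automorphism of $\cA(S,q)$. It is therefore stabilized from the spin system that equals $q$ on $S$ and $1$ elsewhere.

\begin{defn}
A \emph{big family} on $Y$ is a nonempty collection $\cU$ of subsets that is closed under subsets, finite unions and thickenings $S\mapsto S^\ell$. Let $\bC(\cU)\subseteq\bC(Y)$ be the full subgroupoid of those $q$ with $\{q>1\}\in\cU$, and put
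\[
\cQ(\cU)=\bigcup_{q\in\bC(\cU)}\cQ(Y,q).
\]
Big families $\cU$ and $\cV$ \emph{cover} $Y$ if $Y=U\cup V$ for some $U\in\cU$ and $V\in\cV$.
\end{defn}

The family of all subsets gives back $\bC(Y)$ and $\cQ(Y)$.

\begin{lemma}\label{lem:normal}
The subgroup $\cQ(\cU)$ is normal in $\cQ(Y)$, and $\cQ(\cU)\cap\cQ(\cV)=\cQ(\cU\cap\cV)$.
\end{lemma}

\begin{proof}
By the discussion of supports, $\cQ(\cU)$ consists of the elements supported in some member of $\cU$. If $h$ is supported in $S$ and $g$ has spread at most $\ell$, then $ghg^{-1}$ is supported in $S^\ell$. An element supported both in $S$ and in $S'$ is supported in $S\cap S'$.
\end{proof}

\subsection{Swaps}
Let $s_{q,S}\in\cQ(Y,q^2)$ exchange the two factors of $\Mat_{q(y)}(R)\otimes\Mat_{q(y)}(R)$ at each $y\in S$, and act trivially at all other sites. It is an involution supported in $S$. If $h\in\cQ(Y,q)$ is supported in $S$, then conjugation by $s_{q,S}$ takes $h\otimes\id$ to $\id\otimes h$, which commutes with every $g\otimes\id$. So in $\cQ(Y)$, for any such $h$,
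\begin{equation}\label{eq:swap}
h\ \text{ commutes with }\ s_{q,S}\,g\,s_{q,S}\qquad\text{for all }g\in\cQ(Y,q).
\end{equation}

\begin{lemma}\label{lem:swap}
Let $\cU$ and $\cV$ cover $Y$, and let $N$ be the normal subgroup $\cQ(\cU)\cQ(\cV)$.
\begin{enumerate}
\item The group $\cQ(Y)/N$ is abelian.
\item Let $H=N$, or let $H=\cQ(\cW)$ for a big family $\cW$. Then $\cQ(Y)$ acts trivially on $H_*(H)$ by conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $U\in\cU$ with $Y\setminus U\in\cV$. Then $s_{q,Y}=s_{q,U}\,s_{q,Y\setminus U}$ lies in $N$ for every $q$. By \eqref{eq:swap} with $S=Y$, any two elements commute modulo $N$.

(2) Let $g\in\cQ(Y)$ and $z\in H_*(H)$. The class $z$ comes from a finitely generated subgroup $F\subseteq H$. Choose $q$ such that $\cQ(Y,q)$ contains $F$ and $g$. If $H=\cQ(\cW)$, choose $S\in\cW$ supporting all of $F$; if $H=N$, take $S=Y$. In both cases $s=s_{q,S}$ lies in $H$. Since $H$ is normal, it also contains
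\[
k=(gsg^{-1})\,s=g\,(sgs)^{-1}.
\]
By \eqref{eq:swap}, conjugation by $k$ agrees on $F$ with conjugation by $g$. Inner automorphisms of $H$ act trivially on $H_*(H)$, so $g_*z=k_*z=z$.
\end{proof}

\section{The Space of QCA}\label{sec:space}

\subsection{Group Completion}
Let $\bS$ be a symmetric monoidal groupoid in which tensoring with any object is faithful. Quillen's category $\bS^{-1}\bS$ has pairs $(a,b)$ of objects of $\bS$ as its objects. A morphism $(a,b)\to(c,d)$ is an isomorphism class of triples $(t,\ a\otimes t\to c,\ b\otimes t\to d)$. Put $K(\bS)=B(\bS^{-1}\bS)$, and write $K(\bS)^\circ$ for its identity component.

The space $K(\bS)$ is a grouplike H-space, and it is naturally an infinite loop space \cite{Seg74}. The \emph{group completion theorem} (\cite{Gra76}, \cite[IV.4.8]{Wei13}) says that the H-map $j\colon B\bS\to K(\bS)$ given by $a\mapsto(a,1)$ exhibits $\pi_0K(\bS)$ as the Grothendieck group of $\pi_0B\bS$, and induces a ring isomorphism
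\begin{equation}\label{eq:gc}
H_*(B\bS)\big[(\pi_0B\bS)^{-1}\big]\cong H_*(K(\bS)).
\end{equation}

\begin{defn}
The \emph{QCA space} of \cite{JY26} is $\bQ(Y)=\Omega K(\bC(Y))$. For a big family we likewise put $\bQ(\cU)=\Omega K(\bC(\cU))$.
\end{defn}

\subsection{A Model Built from the Group}
We use the Bousfield--Kan completion $Z\to\ZZ_\infty Z$ as a functorial substitute for the plus construction. For a group $G$, write $LG=\ZZ_\infty BG$. The following three facts are all we need.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The functor $\ZZ_\infty$ sends homology isomorphisms to homotopy equivalences \cite[I.5.5]{BK72}.
\item\label{L2} The map $Z\to\ZZ_\infty Z$ is an equivalence if $Z$ is connected and nilpotent, for instance a connected H-space \cite[V.3]{BK72}.
\item\label{L3} If $H$ is a normal subgroup of $E$ and $E$ acts trivially on $H_*(H)$, then $LH\to LE\to L(E/H)$ is a homotopy fiber sequence. This is the fiber lemma \cite[II.5.1]{BK72} for $BE\to B(E/H)$.
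\end{enumerate}

\begin{prop}\label{prop:model}
There are based maps
\[
B\cQ(\cU)\xleftarrow{\ \simeq\ }BT_\cU\longrightarrow K(\bC(\cU))^\circ,
\]
natural for inclusions of big families, of which the first is an equivalence and the second is a homology isomorphism. Consequently $\bQ(\cU)\simeq\Omega L\cQ(\cU)$, naturally in $\cU$.
\end{prop}

\begin{proof}
Write $\bS=\bC(\cU)$ and $G=\cQ(\cU)$. Let $T_\cU$ be the category with the same objects as $\bS$, in which the set of morphisms $q\to r$ is $\cQ(Y,r)$ if $q\mid r$ and is empty otherwise. Composition is multiplication in $G$, so there is a functor $T_\cU\to G$.

The universal cover of $BG$ pulls back to the nerve of the following preorder. Its elements are pairs $(q,g)$ with $g\in G$, and $(q,g)\leq(r,g')$ when $q\mid r$ and $g'g^{-1}\in\cQ(Y,r)$. Any two elements lie below some $(r,1)$, so this nerve is contractible. Hence $BT_\cU\to BG$ is an equivalence.

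Define a functor $T_\cU\to\bS^{-1}\bS$ by
\[
q\longmapsto(q,q),\qquad (g\colon q\to r)\longmapsto(r/q,\ g,\ \id_r).
\]
On the subcategory $\cQ(Y,q)$ it is $j$ multiplied by the object $(1,q)$. In terms of \eqref{eq:gc}, it therefore induces the map
\[
H_*(G)=\colim_qH_*(\cQ(Y,q))\longrightarrow H_*(K(\bS)^\circ),\qquad z\longmapsto z\,[q]^{-1}.
\]
The target is spanned by fractions $z[r]^{-1}$ with $z\in H_*(\cQ(Y,q))$ and $[r]=[q]$ in $\pi_0K(\bS)$, so the map is onto. If $z[q]^{-1}=0$, then $z[r]=0$ in $H_*(B\bS)$ for some $r$. This says that $z$ vanishes in $H_*(\cQ(Y,qr))$, so the map is injective.

For the last assertion, apply $\ZZ_\infty$ and use \ref{L1} and \ref{L2}.
\end{proof}

\section{Mayer--Vietoris and the Omega-Spectrum}\label{sec:deloop}

\MV*

\begin{proof}[Proof of Theorem~\ref{thm:mv}]
Put $N=\cQ(\cU)\cQ(\cV)$ and $\Gamma=N/\cQ(\cV)$. By Lemma~\ref{lem:normal}, the map $\cQ(\cU)\to\Gamma$ is onto with kernel $\cQ(\cU\cap\cV)$. Consider the diagram
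\[
\begin{tikzcd}
L\cQ(\cU\cap\cV)\arrow[r]\arrow[d] & L\cQ(\cV)\arrow[r]\arrow[d] & *\arrow[d]\\
L\cQ(\cU)\arrow[r] & LN\arrow[r] & L\Gamma.
\end{tikzcd}
\]
By Lemma~\ref{lem:swap}(2) and \ref{L3}, the right square and the outer rectangle are homotopy cartesian. Hence so is the left square, and it remains so after looping.

For the same reason $LN\to L\cQ(Y)\to L(\cQ(Y)/N)$ is a fiber sequence. Its base is $B(\cQ(Y)/N)$, by Lemma~\ref{lem:swap}(1) and \ref{L2}. Thus $\Omega LN\to\Omega L\cQ(Y)$ is an equivalence onto a union of components. Replacing the corner $\Omega LN$ by $\Omega L\cQ(Y)$ therefore does not change the homotopy pullback. Proposition~\ref{prop:model} identifies the resulting square with the one in the statement.
\end{proof}

From now on $Y=X\times\ZZ$. Let $\cU$ consist of the subsets on which the last coordinate is bounded below, and $\cV$ of those on which it is bounded above. These big families cover $Y$.

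\begin{lemma}\label{lem:swindle}
The spaces $K(\bC(\cU))$ and $K(\bC(\cV))$ are contractible. The groups $\cQ(\cU)$ and $\cQ(\cV)$ are acyclic.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\cU$. Let $\tau$ translate spin systems and their isomorphisms one step to the right, and define $\Phi\colon\bC(\cU)\to\bC(\cU)$ by
\[
\Phi(q)=\prod_{m\geq1}\tau^mq,\qquad \Phi(\alpha)=\bigotimes_{m\geq1}\tau^m\alpha .
\]
Only finitely many factors meet any bounded set, and $\Phi$ does not increase spread, so this is a well-defined functor. Translation by one step is a natural isomorphism $\id\otimes\Phi\cong\Phi$.

Write $K=K(\bC(\cU))$. In the group of homotopy classes of maps $B\bC(\cU)\to K$ we get $j\cdot(j\circ B\Phi)=j\circ B\Phi$. So $j$ is homotopic to the constant map at the unit. By \eqref{eq:gc}, $K$ has the homology of a point, and as an H-space it is contractible. Proposition~\ref{prop:model} then shows that $\cQ(\cU)$ is acyclic.
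\end{proof}

\deloop*

\begin{proof}[Proof of Theorem~\ref{thm:deloop}]
Placing a spin system on $X\times\{0\}$ defines a fully faithful symmetric monoidal functor $\bC(X)\to\bC(\cU\cap\cV)$. It is essentially surjective, because a spin system $q$ that equals $1$ outside $X\times[-m,m]$ is isomorphic to $x\mapsto\prod_nq(x,n)$ by moving each factor at most $m$ steps. Hence $K(\bC(X))\simeq K(\bC(\cU\cap\cV))$.

In the square of infinite loop spaces formed by the K-theories of $\cU\cap\cV$, $\cU$, $\cV$ and $Y$, the two middle corners are contractible by Lemma~\ref{lem:swindle}. The square thus defines an infinite loop map
\begin{equation}\label{eq:bdry}
\partial\colon K(\bC(X))\longrightarrow\Omega K(\bC(X\times\ZZ))=\bQ(X\times\ZZ).
\end{equation}
Theorem~\ref{thm:mv} says that $\Omega\partial$ is an equivalence.
\end{proof}

We record one more consequence. Acyclic groups are perfect, so Lemmas~\ref{lem:swindle} and~\ref{lem:swap}(1) show that $N=\cQ(\cU)\cQ(\cV)$ is the commutator subgroup of $\cQ(X\times\ZZ)$. The fundamental group of an H-space equals its first homology, so Proposition~\ref{prop:model} gives
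\begin{equation}\label{eq:pi0}
\pi_0\bQ(X\times\ZZ)\cong\cQ(X\times\ZZ)^{\mathrm{ab}}=\cQ(X\times\ZZ)/N .
\end{equation}

\begin{remark}\label{rmk:zeeman}
The homotopy equivalence in Theorem~\ref{thm:deloop} can be obtained without $\ZZ_\infty$, from two older facts. By Zeeman's comparison theorem \cite{Zee57}, a map of fibrations with trivial monodromy on homology is a homology isomorphism on fibers if it is one on bases and total spaces. By obstruction theory, a map into a connected H-space extends along any homology isomorphism.

Let $\widetilde K$ be the universal cover of $K(\bC(Y))^\circ$. Comparing $B\cQ(Y)$ and $K(\bC(Y))^\circ$ over $B(\cQ(Y)/N)$ gives a homology isomorphism $BN\to\widetilde K$. Since $\cQ(\cV)$ is acyclic, this descends to a homology isomorphism $B\Gamma\to\widetilde K$. Since $\cQ(\cU)$ is acyclic, the fibration $B\cQ(\cU)\to B\Gamma$ maps to the path fibration of $\widetilde K$. A second comparison shows that $B\cQ(\cU\cap\cV)\to\Omega\widetilde K$ is a homology isomorphism. In both comparisons, Lemma~\ref{lem:swap}(2) supplies the trivial monodromy. The last map extends to a homology isomorphism $K(\bC(X))^\circ\to\Omega\widetilde K$ between connected H-spaces, which is an equivalence. Now take loop spaces.
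\end{remark}

\section{Circuits and the QCA Conjecture}\label{sec:conj}

\begin{defn}
A \emph{single-layer circuit} is an automorphism $\bigotimes_i\alpha_i$, where $\{Y_i\}$ is a partition of $Y$ into sets of uniformly bounded diameter and $\alpha_i$ is an automorphism of $\cA(Y_i,q)$. These generate the subgroup $\cC(Y)\subseteq\cQ(Y)$.
\end{defn}

\begin{remark}
Our unitary case agrees with the $C^*$-algebraic setting of \cite[Section~5]{JY26}. Each gate $\alpha_i$ is a $*$-automorphism of a matrix algebra, hence conjugation by a unitary. A $*$-isomorphism between the algebras $\cA(Y,q)$ is isometric on each finite tensor product, so it extends to the norm completions. Conversely, the completions have trivial center, so \eqref{eq:cent} holds in them for bounded $S$. Hence a finite-spread isomorphism of completions has an inverse of finite spread, and it restricts to a morphism of $\bC(Y)$.
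\end{remark}

\conj*

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Let $Y=\ZZ^n$ with $n\geq1$. By \eqref{eq:pi0} we must show $\cC(Y)=N$. Split the gates of a single-layer circuit according to whether their blocks meet $\ZZ^{n-1}\times\ZZ_{\geq0}$. This writes the circuit as an element of $\cQ(\cU)\cQ(\cV)$, so $\cC(Y)\subseteq N$.

Conversely, \eqref{eq:swap} shows that the commutator subgroup $N$ lies in the subgroup generated by the conjugates $gs_{q,Y}g^{-1}$. Let $g$ have spread at most an integer $\ell$. Write $s_{q,Y}=\prod_cs_{q,c}$, where $c$ runs over the finitely many cosets of $(2\ell+1)\ZZ^n$. For each $c$, the cubes $D_\ell(y)$ with $y\in c$ partition $Y$. On the cube $D_\ell(y)$, the automorphism $gs_{q,c}g^{-1}$ agrees with $gs_{q,\{y\}}g^{-1}$, which is supported in that cube. So $gs_{q,c}g^{-1}$ is a single-layer circuit, and $N\subseteq\cC(Y)$.

For $n=0$ in the unitary case, $\cQ(*)=\cC(*)$ is a union of the perfect groups $\mathrm{PU}(m)$. Both sides are then trivial, by Proposition~\ref{prop:model}. Together with Theorem~\ref{thm:deloop}, this proves the conjecture.
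\end{proof}

\section{The Line and Azumaya Algebras}\label{sec:line}

Here $X$ is a point and $Y=\ZZ$, and we work over $R$. As in \cite{JY26}, an algebra $A$ is \emph{Azumaya} if $A\otimes A'\cong\Mat_m(R)$ for some algebra $A'$ and some $m\geq1$. Given such an isomorphism, let $\sigma_A\in\cQ(\ZZ)$ be the QCA on $\bigotimes_\ZZ(A\otimes A')$ that moves each $A$ one step to the right and fixes each $A'$.

Theorem~\ref{thm:deloop} leaves only the components of $\bQ(\ZZ)$ to be found. We use the index of \cite{GNVW12}, in the algebraic form of \cite[Theorem~A]{JY26}, and include a proof.

\begin{lemma}\label{lem:index}
There is an injective homomorphism $\ind\colon\cQ(\ZZ)/N\to K_0(\Az(R))$ with $\ind(\sigma_A)=[A]$.
\end{lemma}

\begin{proof}
Let $\alpha\in\cQ(\ZZ,q)$ have spread at most an integer $\ell\geq1$. Write $\cA_I=\cA(I,q)$, and take integers $a,b$ with $a+\ell\leq b$. A subalgebra $D\subseteq\Mat_m(E)$ that contains the matrix units equals $\Mat_m(D\cap E)$. Apply this over finite sets of sites to $\alpha(\cA_{\leq b})\supseteq\cA_{\leq a}$ and to $\alpha(\cA_{>b})\supseteq\cA_{>b+\ell}$. We obtain
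\[
\alpha(\cA_{\leq b})=\cA_{\leq a}\otimes B,\qquad \alpha(\cA_{>b})=B'\otimes\cA_{>b+\ell},
\]
with $B=B^\alpha_{a,b}$ and $B'$ subalgebras of $\cA_{(a,b+\ell]}$. The multiplication map $B\otimes B'\to\cA_{(a,b+\ell]}$ becomes bijective after tensoring with the nonzero free module $\cA_{\leq a}\otimes\cA_{>b+\ell}$. So it is bijective, and $B$ is Azumaya. Put
\[
\ind(\alpha)=[B]-[\cA_{(a,b]}].
\]
Lowering $a$, raising $b$, or stabilizing tensors both terms with the same matrix algebra, so $\ind$ is well defined. It is additive, because $B^{\beta\alpha}_{a,c}=B^\beta_{a,b}\otimes\beta(B^\alpha_{b,c})$ for $a\ll b\ll c$. It therefore vanishes on the commutator subgroup $N$. The value on $\sigma_A$ is immediate from the definition.

Suppose $\ind(\alpha)=0$. After stabilizing at the site $b$, there is an isomorphism $\phi\colon B\to\cA_{(a,b]}$. Let $\gamma$ act as $(\id\otimes\phi)\circ\alpha$ on $\cA_{\leq b}$ and trivially on $\cA_{>b}$. Then $\gamma\in\cQ(\cV)$. Since $\gamma$ agrees with $\alpha$ on $\cA_{\leq a-\ell}$, we have $\gamma^{-1}\alpha\in\cQ(\cU)$. Hence $\alpha\in N$.
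\end{proof}

\azu*

\begin{proof}[Proof of Corollary~\ref{cor:az}]
Define $\bC'(\ZZ)$ and its subgroupoids as before, but allow any Azumaya algebra at each site. Each $\bC(\cW)$ is full in $\bC'(\cW)$, and every object of the latter is a tensor factor of an object of the former. By the cofinality theorem \cite[IV.4.11]{Wei13}, such an inclusion induces an equivalence on identity components of K-theory. The proof of Lemma~\ref{lem:swindle} shows that $K(\bC'(\cU))$ and $K(\bC'(\cV))$ are contractible, and $\bC'(\cU\cap\cV)\simeq\Az(R)$. So \eqref{eq:bdry} extends to an infinite loop map
\[
\partial'\colon K(\Az(R))\longrightarrow\Omega K(\bC'(\ZZ))\simeq\bQ(\ZZ),
\]
which is an equivalence on identity components by Theorem~\ref{thm:deloop}.

Write $A_I=\bigotimes_{n\in I}A$. The translations $A_{\{0\}}\otimes A_{>0}\cong A_{>0}$ and $A_{<0}\otimes A_{\{0\}}\cong A_{<0}$ give paths from $A_{\{0\}}$ to the base point in the two contractible corners. Together they form the loop $\partial'[A]$. After multiplying by $A_{<0}\otimes A_{>0}$, this loop is the composite
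\[
A_\ZZ\longrightarrow A_{<0}\otimes A_{>0}\longrightarrow A_\ZZ
\]
of the first translation with the inverse of the second, which is the right shift. With this orientation of loops, $\partial'[A]$ is the class of $\sigma_A$ in \eqref{eq:pi0}. By Lemma~\ref{lem:index}, the injective map $\ind$ is a left inverse of $\pi_0\partial'$. So $\pi_0\partial'$ is bijective, and $\partial'$ is an equivalence.
\end{proof}

\end{document}
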